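# Deformation of surfaces and the exact reductions of the Yang-Mills-Higgs-Bogomolny and Self-Dual Yang-Mills equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (2+1)-dimensional Gauss-Mainardi-Codazzi equation is known to be an exact reduction of the Yang-Mills-Higgs-Bogomolny and Self-Dual Yang-Mills equations. We study arbitrary reductions of these two equations by algebraic differential constraints, for any simple gauge algebra. We prove that a reduction which keeps arbitrary functions of the maximal number of variables is either the whole equation or has a reducible Lax pair. For $so(3)$ this leaves only reductions of Atiyah-Ward and finite-gap type. We also treat the (2+1)-dimensional reductions of the Self-Dual Yang-Mills equation whose characteristic curve is not a union of lines. Each has either a reducible Lax pair or a unique third Lax operator, which comes from an algebraic foliation of twistor space.

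## 1. Introduction

The frame of a moving surface obeys a zero-curvature system in three variables, the deformed Gauss-Mainardi-Codazzi equation (dGMCE). Kozhamkulov, Myrzakul and Myrzakulov [1] observed that it is an exact reduction of the Yang-Mills-Higgs-Bogomolny equation (YMHBE) and of the Self-Dual Yang-Mills equation (SDYME). They conjectured that many, perhaps all, integrable systems in 2+1 dimensions are reductions of the dGMCE. Flat connections are a narrow source of such systems: Marvan [2] proved a non-existence theorem for zero-curvature representations of non-overdetermined systems in more than two variables. It is therefore natural to ask what other reductions the YMHBE and SDYME have.

This question belongs to Ward's programme [3]. Reductions by conformal symmetries have been studied systematically [4-6], and new examples still appear [7]. Other known reductions are the Atiyah-Ward ansätze [8,9], the finite-gap solutions with moving branch points [10], and the solutions invariant under hidden symmetries [11,12]. These works construct reductions, or classify those of a prescribed form. We know of no earlier result which shows that other differential constraints give nothing new.

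In this paper we prove such results, with no assumption on the order of the constraints or on their symmetry. Theorem 1 treats all (2+1)-dimensional reductions of the YMHBE, and Theorem 2 all (3+1)-dimensional reductions of the SDYME. Theorem 3 treats the (2+1)-dimensional reductions of the SDYME, except those whose characteristic curve consists of lines.

We use Kähler differentials as in Johnson [13]. Lemma 1 is an algebraic form of the integrability of characteristics [14] and of the propagation of polarization [15]. The alternative in Theorem 3 is analogous to Cassidy's classification of differential algebraic subgroups of simple groups [16], which we do not use. The new step is to vary the transport equation within the reduction itself (Section 4).

## 2. Fundamental facts on the equations and their reductions

The dGMCE is the system
$$A_t-C_x+[A,C]=0,\qquad A_y-B_x+[A,B]=0,\qquad B_t-C_y+[B,C]=0\tag{1}$$
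for $so(3)$-valued $A,B,C$. It is the case $\Phi=0$ of the YMHBE $F=*\nabla\Phi$.

We work locally and over $\mathbb C$, with a simple Lie algebra $\mathfrak g$. In null coordinates $x,y,u,v$ and a standard gauge [4,17], the SDYME is the condition $[L,M]=0$ for
$$L=L_0+\phi_x,\quad M=M_0+\phi_y,\qquad L_0=D_u-\lambda D_x,\quad M_0=D_v-\lambda D_y .\tag{2}$$
Here $\phi$ takes values in $\mathfrak g$, and $L,M$ act in the adjoint representation. Explicitly,
$$\phi_{xv}-\phi_{yu}-[\phi_x,\phi_y]=0.\tag{3}$$
The YMHBE is (3) in the three variables $x,y,v$, with $D_u=D_y$. Its Higgs field is proportional to $\phi_x$, so the dGMCE becomes $\phi_x=\phi_{yy}=0$. The remaining gauge freedom consists of functions of $u,v$ for the SDYME and of functions of $v$ for the YMHBE.

Let $k$ be the field of meromorphic functions on a domain in the space of independent variables. A *constraint* is a polynomial over $k$ in the components of $\phi$ and their derivatives. By the Ritt-Raudenbush theorem [18], radical differential ideals satisfy the ascending chain condition, and each is a finite intersection of prime ones. So every system of constraints splits into finitely many of the following objects.

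**Definition.** A *reduction* is a prime differential ideal $\mathfrak p\subset k\{\phi\}$ containing the equation. It is *proper* if it is larger than the ideal generated by the equation. We write $K$ for the fraction field of $k\{\phi\}/\mathfrak p$.

An ansatz with auxiliary fields is included by taking the ideal of all the relations that it imposes on $\phi$.

The transcendence degree over $k$ of the derivatives of $\phi$ of order at most $j$ is a polynomial in $j$ for large $j$ [18]. Its degree $r$ is the *dimension* of the reduction. This is the precise meaning of saying that the general solution contains arbitrary functions of $r$ variables. The YMHBE has dimension two and the SDYME has dimension three.

The Lax pair is *reducible* on a reduction if $\mathfrak g\otimes K(\lambda)$ has a nonzero proper subalgebra stable under $L$ and $M$. We call a subspace *Lax-stable* if it is stable under both operators.

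## 3. Deformation of solutions

Let $\delta:K\to\Omega=\Omega_{K/k}$ be the Kähler differential. The derivations $D_\mu$ act on $\Omega$ and commute with $\delta$ [13]. Let $F_j$ be the span of the components of $D^\alpha\delta\phi$ with $|\alpha|\le j$. Its dimension is the transcendence degree considered above. The *order* of $\theta\in\Omega$ is the least $j$ with $\theta\in F_j$.

Let $I$ be the module of row differential operators $P$ over $K$ with $P\delta\phi=0$. We write coefficients on the left and form symbols by replacing $D_\mu$ with $\eta_\mu$. The principal symbols of the elements of $I$ span a graded submodule $J\subset K[\eta]\otimes\mathfrak g^*$, and
$$G:=\operatorname{gr}\Omega=(K[\eta]\otimes\mathfrak g^*)/J .$$
Applying $\delta$ to (3) gives $\Box\,\delta\phi=0$, where
$$\Box=q(D)+b(D),\qquad q=\eta_x\eta_v-\eta_y\eta_u,\qquad b=\operatorname{ad}(\phi_y\eta_x-\phi_x\eta_y).\tag{4}$$
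The *characteristic variety* is the projective zero set of $\operatorname{Ann}G$. It has dimension $r-1$ and lies on the quadric $q=0$.

In Sections 3 and 4 we assume one of the following.

* **(S)** The characteristic variety is the whole quadric. Then $s$ denotes a new indeterminate, with $D_\mu s=\delta s=0$.
* **(C)** The characteristic variety has a component $\mathcal C$ which is a curve, but not a union of lines over $\bar K$. Then $s$ is an algebraic function of $\lambda$ over $K$ such that $(1,s,\lambda,\lambda s)$ is a generic point of $\mathcal C$.

Coordinates are listed in the order $(\eta_x,\eta_y,\eta_u,\eta_v)$. The lines of the quadric are given by $\eta_x=0$, by $\lambda=\mathrm{const}$, or by $s=\mathrm{const}$. So in both cases each of $\lambda$ and $s$ is transcendental over $K$.

Let $E$ be the algebraic closure of $K(\lambda,s)$. The maps $D_\mu$ and $\delta$ extend uniquely to $E$ with $D_\mu\lambda=\delta\lambda=0$. A subscript $E$ denotes extension of scalars. Put
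$$\xi=(1,s,\lambda,\lambda s),\qquad N=M-sL,\qquad N_0=M_0-sL_0,\qquad c=L_0s .$$
The *polarization space* is
$$W=\{w\in\mathfrak g_E:\ p(\xi)w=0\ \text{ for all }p\in J\}.$$
It is nonzero by Nakayama's lemma, since $\xi$ lies in the support of $G$.

Let $\sigma$ be another indeterminate with $D_\mu\sigma=0$. Put $z=\sigma-s$, and let $O$ be the localization of $E[\sigma]$ at $z=0$. Write $\bar p=p(1,\sigma,\lambda,\lambda\sigma)$, and let $\bar J\subset O\otimes\mathfrak g^*$ be the $O$-span of the $\bar p$ with $p\in J$.

In case (C), the image of $\operatorname{Ann}G$ generates an ideal $(z^m)$ of $O$ with $m\ge1$. This ideal is the annihilator of $(O\otimes\mathfrak g^*)/\bar J$, because $O$ is flat over $K[\lambda,\sigma]$.

**Lemma 1.** *We have $N_0s=0$. The module $\bar J$ is stable under the dual of $N_\sigma=M-\sigma L$, and $W$ is stable under $N$.*

*Proof.* If $P\in I$, then $q(D)P-P\Box\in I$. Comparing leading symbols shows that $J$ is stable under $p\mapsto Tp-pb$, where
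$$T=\eta_vD_x+\eta_xD_v-\eta_uD_y-\eta_yD_u$$
acts on the coefficients. Hence $\operatorname{Ann}G$ is stable under $T$. Now $\overline{Tp}=(M_0-\sigma L_0)\bar p$ and $\bar b=\operatorname{ad}(\phi_y-\sigma\phi_x)$, which gives the assertion about $\bar J$.

In case (C), the ideal $(z^m)$ is stable under $M_0-\sigma L_0$. Since $(M_0-\sigma L_0)z=-N_0s+cz$, we get $N_0s=0$. In case (S) this is trivial. Thus
$$(M_0-\sigma L_0)z=cz.\tag{5}$$
So $N_\sigma$ descends modulo $z$, where it becomes $N$. The space $W$ is the annihilator of the image of $\bar J$ modulo $z$, and is therefore $N$-stable. ∎

We shall also use the commutation rule
$$NL=LN+cL.\tag{6}$$

## 4. Deformations of solutions and the Lax pair

### 4.1 The transport equation

Call $\theta\in\Omega_E$ *bounded* if the orders of all the $D^\alpha\theta$ have a common bound. The bounded elements form an $E$-subspace stable under every $D_\mu$. In this section $\equiv$ denotes equality modulo this subspace.

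**Lemma 2.** *Let $\theta=(\theta_i)$ be a finite column in $\Omega_E$ with $N_0\theta+H\theta=\tau$, where $H$ is a matrix over $E$.*

*(a) If $\tau$ is bounded, so is $\theta$.*

*(b) Suppose that $\tau_i\equiv Q_i\delta\phi$, where the row operators $Q_i$ have order at most $e+1$, and their symbols in degree $e+1$ are $(\eta_y-s\eta_x)p_i$. Then $\bar p_i\in\bar J$. In particular, $p_i(\xi)W=0$.*

*Proof.* The symbol of $N_0$ is $\ell=\eta_v-\lambda\eta_y-s(\eta_u-\lambda\eta_x)$. We first show that multiplication by $\ell$ is injective on $G_E$ in all degrees above some $j_0$.

The associated primes of $G_E$ are defined over $\bar K$. Each of them, other than the irrelevant ideal, vanishes at a nonzero $\bar K$-point of the quadric. Such a point has the form $(a_0b_0,a_0b_1,a_1b_0,a_1b_1)$, and there
$$\ell=(a_1-\lambda a_0)(b_1-sb_0)\ne0,$$
because $\lambda,s\notin\bar K$. So the kernel of $\ell$ is supported at the origin and has finite length. Consequently $N_0$ raises by exactly one the order of any element of order greater than $j_0$.

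Let $d_j$ be the largest order among the $D^\alpha\theta_i$ with $|\alpha|\le j$. For such $\alpha$, the element $N_0D^\alpha\theta_i$ equals $D^\alpha\tau_i$ plus an $E$-linear combination of the $D^\beta\theta_l$ with $|\beta|\le j$. Applying this to an element of order $d_j$ gives
$$d_j\le\max\Big(j_0,\ \max_{i,\,|\alpha|\le j}\operatorname{ord}D^\alpha\tau_i-1\Big).$$
This proves (a).

In case (b) it gives $d_j\le j+e$ for large $j$. Let $\gamma_i$ be the class of $D_x^j\theta_i$ in degree $j+e$ of $G_E$. Then
$$\ell\gamma_i=\eta_x^j(\eta_y-s\eta_x)p_i\quad\text{in }G_E .$$
Multiply by $\eta_u-\lambda\eta_x$ and use the identity
$$(\eta_u-\lambda\eta_x)(\eta_y-s\eta_x)=\eta_x\ell-q .$$
For large $j$ we may cancel $\ell$, and we obtain
$$(\eta_u-\lambda\eta_x)\gamma_i=\eta_x^{j+1}p_i\quad\text{in }G_E .$$
The substitution $\eta=(1,\sigma,\lambda,\lambda\sigma)$ kills the left side. Hence $\bar p_i\in\bar J$. ∎

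Applying $\delta$ to $N_0s=0$ gives $N_0\delta s-c\,\delta s=0$. By Lemma 2(a), **$\delta s$ is bounded**. The same then holds for the differential of any polynomial in $s$ and its derivatives.

### 4.2 Stable subspaces

**Lemma 3.** *Let $\Gamma$ be a square matrix over $E$ with $\delta\Gamma$ bounded, and let $\mathcal U\subset\mathfrak g_E^{\,n}$ be a subspace stable under $N-\Gamma\otimes1$. Then $\mathcal U$ is stable under the diagonal action of $\operatorname{ad}W$.*

*Proof.* After a permutation of coordinates, $\mathcal U$ is the column span of $\binom1\Theta$. Write $N-\Gamma\otimes 1=N_0+\mathsf A$. Stability means
$$N_0\Theta+(-\Theta,1)\,\mathsf A\binom1\Theta=0.\tag{7}$$
We have $\delta\mathsf A\equiv\operatorname{ad}\big((D_y-sD_x)\delta\phi\big)$. Applying $\delta$ to (7) therefore gives
$$N_0\delta\Theta+H\delta\Theta\equiv-(-\Theta,1)\operatorname{ad}\big((D_y-sD_x)\delta\phi\big)\binom1\Theta ,$$
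where $H$ is linear over $E$. Lemma 2(b) with $e=0$ shows that $(-\Theta,1)\operatorname{ad}w\binom1\Theta=0$ for all $w\in W$. ∎

**Proposition.** *The following are equivalent.*

1. *The Lax pair is not reducible.*
2. *$\mathfrak g_E$ has no nonzero proper $N$-stable subspace.*
3. *$W=\mathfrak g_E$.*

*Proof.* Lemma 1 gives 2 ⇒ 3. A Lax-stable subspace is $N$-stable, so by Lemma 3 it is normalized by $W$. Since $\mathfrak g_E$ is simple, this gives 3 ⇒ 1.

For 1 ⇒ 2, suppose that $U\subset\mathfrak g_E$ is nonzero, proper and $N$-stable. By (6) and induction,
$$NL^i=L^iN+\sum_{h\le i}c_{ih}L^h,\tag{8}$$
where the $c_{ih}$ are polynomials in $c,L_0c,\dots$. Hence the $E$-span of the vectors $(\psi,L\psi,\dots,L^j\psi)$, $\psi\in U$, satisfies the hypothesis of Lemma 3 with $\Gamma=(c_{ih})$.

Thus for $w\in W$ and $\psi\in U$ there are $f_l\in E$ and $\psi_l\in U$ such that
$$[w,L^i\psi]=\sum_lf_l\,L^i\psi_l\qquad(0\le i\le j).$$
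Using the Leibniz rule twice, we find
$$[L^jw,\psi]=\sum_{i=0}^j(-1)^i\binom ji L^{j-i}[w,L^i\psi]=\sum_l(L_0^jf_l)\,\psi_l\in U .$$
So $W_\infty=\sum_jL^jW$ normalizes $U$, and is therefore proper. It is nonzero, and it is Lax-stable by Lemma 1 and (8).

Let $\mathfrak h$ be the intersection of the normalizers of all Lax-stable subspaces of $\mathfrak g_E$. It is a Lax-stable subalgebra. It contains $W$ by Lemma 3, and it is proper because it normalizes $W_\infty$.

Finally, $\mathfrak h$ is invariant under every automorphism of $E$ over $K(\lambda)$ that commutes with the $D_\mu$. These include the Galois group of $E/K(\lambda,s)$ and, in case (S), extensions of the translations of $s$ by complex numbers. In case (C), $E$ is the algebraic closure of $K(\lambda)$ and they include its full Galois group. In both cases their fixed field is $K(\lambda)$. So the reduced echelon basis of $\mathfrak h$ is defined over $K(\lambda)$, and the Lax pair is reducible. ∎

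## 5. The exact reductions of the Yang-Mills-Higgs-Bogomolny equation

**Theorem 1.** *A reduction of the YMHBE of dimension two is proper if and only if its Lax pair is reducible.*

*Proof.* The characteristic variety is a curve contained in the conic $q=\eta_u-\eta_y=0$, so it is this conic. We are in case (C) with $s=\lambda$. By the Proposition, it suffices to show that the reduction is proper exactly when $W\ne\mathfrak g_E$.

Call a derivative of $\phi$ in $x,y,v$ *parametric* if it does not involve both $D_x$ and $D_v$. Equation (3) is solved for $\phi_{xv}$. The quotient by the ideal that it generates is therefore the polynomial ring in the parametric derivatives.

If the reduction is not proper, the differentials of these derivatives form a basis of $\Omega$. Then $J=(q,\eta_u-\eta_y)\otimes\mathfrak g^*$ and $W=\mathfrak g_E$.

If the reduction is proper, choose a nonzero $f\in\mathfrak p$ in the parametric derivatives, of least total degree. Its nonzero partial derivatives do not lie in $\mathfrak p$. So $\delta f=0$ provides a nonzero $P\in I$ whose principal symbol $p$ has no monomial divisible by $\eta_x\eta_v$. Such a $p$ is not divisible by $\eta_x\eta_v-\eta_y^2$. Hence $p(\xi)\ne0$ and $W\ne\mathfrak g_E$. ∎

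Now take the algebra of the dGMCE, $\mathfrak g=so(3,\mathbb C)\cong sl(2,\mathbb C)$.

**Corollary.** *Let $\Sigma$ be a system of constraints which does not follow from the YMHBE. There exist an integer $d$ and finitely many reductions of dimension at most one with the following property. Every analytic solution of the YMHBE and $\Sigma$ either belongs to one of these reductions, or admits a nonzero $\mathfrak g$-valued polynomial $S(\lambda)$ of degree at most $d$ with*
$$[S,LS]=[S,MS]=0.\tag{9}$$

*Proof.* All prime components of the system are proper. On a component of dimension two, Theorem 1 gives a Lax-stable subalgebra $\mathfrak h$ of dimension one or two. Then $\mathfrak h$ or $[\mathfrak h,\mathfrak h]$ is a Lax-stable line. Clearing denominators, we get a solution $S\neq0$ of (9) with coefficients in $k\{\phi\}/\mathfrak p$.

The solutions on which $S$ vanishes identically satisfy a strictly larger ideal, and we repeat the argument for them. The process ends by the ascending chain condition. ∎

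Condition (9) describes two known types of solutions.

* If $\det S=0$, the kernel of $S$ is a Lax-stable line in $\mathbb C^2$, rational in $\lambda$. The Lax pair is triangular, as in the Atiyah-Ward ansätze [8,9].
* If $\det S\ne0$, the two eigenlines of $S$ are Lax-stable. The Lax pair is diagonal on the curve $\nu^2=-\det S(\lambda)$, whose branch points may depend on the coordinates. This is the setting of the finite-gap solutions [10].

In both cases the linear problem is solved by quadratures.

Theorem 1 also shows what is gained by restoring the Higgs field in the conjecture of [1]. Suppose that a differential substitution maps an irreducible system into the YMHBE, and that the image has dimension two. Then either the image satisfies no constraint beyond the YMHBE itself, or the Lax pair is reducible.

## 6. The exact reductions of the Self-Dual Yang-Mills equation

### 6.1 Reductions of dimension three

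**Theorem 2.** *A reduction of the SDYME of dimension three is proper if and only if its Lax pair is reducible.*

*Proof.* We are in case (S). The proof of Theorem 1 applies with derivatives in all four variables, and with $q$ in place of $\eta_x\eta_v-\eta_y^2$. ∎

The Corollary follows in the same way, with exceptional reductions of dimension at most two.

### 6.2 Reductions of dimension two

**Theorem 3.** *Consider a reduction of the SDYME of dimension two whose characteristic variety has a one-dimensional component $\mathcal C$ that is not a union of lines. Suppose that the Lax pair is not reducible. Then $s\in K(\lambda)$, and there is a third Lax operator*
$$Y=D_y-sD_x+c\,\partial_\lambda+Z,\qquad Z\in\mathfrak g\otimes K(\lambda),\tag{10}$$
*with*
$$[L,Y]=0,\qquad[M,Y]=cY.\tag{11}$$
*Up to a scalar factor, $Y$ is the only nonzero operator $a_1D_x+a_2D_y+a_3\partial_\lambda+Z'$ over $E$ whose commutators with $L$ and $M$ are proportional to itself.*

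*Moreover, $\mathcal C$ is the only component that is a curve other than a union of lines. It is rational of degree $1+\deg_\lambda s$, and $G$ has multiplicity $\dim\mathfrak g$ along it.*

*Proof.* By the Proposition, $\mathfrak g_E$ has no nonzero proper $N$-stable subspace. Put $X=D_y-sD_x$ and $X_\sigma=D_y-\sigma D_x$. On scalars, $N_\sigma$ stands for $M_0-\sigma L_0$.

**Step 1. We have $\bar J=z^mO\otimes\mathfrak g^*$.**

Let $m'$ be the largest integer with $\bar J\subset z^{m'}O\otimes\mathfrak g^*$. By Lemma 1 and (5), the image of $z^{-m'}\bar J$ modulo $z$ is a nonzero subspace of $\mathfrak g_E^*$ stable under the dual of $N$. It is therefore all of $\mathfrak g_E^*$. Nakayama's lemma gives $\bar J=z^{m'}O\otimes\mathfrak g^*$, and so $m'=m$.

**Step 2. There is $Z\in\mathfrak g_E$ with**
$$NZ-cZ=X\phi_y-sX\phi_x.\tag{12}$$

Choose a homogeneous $f\in\operatorname{Ann}G$ such that $\bar f$ is $z^m$ times a unit. Multiplying by a power of $\eta_x$ and reducing modulo $q$, we may assume that $f$ does not contain $\eta_v$. Let $n=\deg f$. There is a square matrix operator $P$ with rows in $I$ and symbol $f\cdot1+p+\cdots$, where $p$ has degree $n-1$.

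The rows of $[\Box,P]$ lie in $I$. By the composition formula, its symbol is $(Tf)\cdot1+\rho+\cdots$, where the part of degree $n$ is
$$\rho=Tp+[b,p]+\sum_\mu\big(b_{\eta_\mu}D_\mu f-f_{\eta_\mu}D_\mu b\big)+(q(D)f)\cdot1 .$$

The polynomial $\eta_xTf-qD_xf$ does not contain $\eta_v$, and $N_\sigma\bar f/\bar f\in O$ by (5). Hence there are homogeneous $e,a\in K[\eta_x,\eta_y,\eta_u]$, with $\bar e$ a unit of $O$, such that
$$\eta_xe\,Tf=af+e\,(D_xf)\,q .$$
It follows that the operator
$$R=(\eta_xe)(D)\,[\Box,P]-a(D)P-(eD_xf)(D)\,\Box$$
has order at most $\deg e+n+1$. Its symbol in that degree is
$$\eta_xe\rho-ap-e(D_xf)b+(\text{a scalar matrix}).$$
The rows of this symbol lie in $J$. By Step 1, its image under the bar map is divisible by $\bar f$.

Let $\pi:\operatorname{End}\mathfrak g\to\mathfrak g$ be the projection onto $\operatorname{ad}\mathfrak g$ defined by the trace form. It is equivariant and kills scalar matrices. Put $B=\pi(\bar p)$ and $\beta=\phi_y-\sigma\phi_x$. Euler's identity $\overline{f_{\eta_x}}=n\bar f-\sigma\bar f_\sigma-\lambda\bar f_\lambda$ gives
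$$\sum_\mu\overline{f_{\eta_\mu}}D_\mu\beta=n\bar fD_x\beta+\bar f_\sigma X_\sigma\beta+\bar f_\lambda L_0\beta .$$
We also have
$$\phi_yD_x\bar f-\phi_xD_y\bar f-\beta D_x\bar f=-\phi_xX_\sigma\bar f .$$
Apply the bar map and $\pi$ to the symbol of $R$, and divide by $\bar e\bar f$. Since $\bar a/\bar e=N_\sigma\bar f/\bar f$, the result is
$$N_\sigma(B/\bar f)=\frac{\phi_xX_\sigma\bar f+\bar f_\sigma X_\sigma\beta+\bar f_\lambda L_0\beta}{\bar f}\pmod{O\otimes\mathfrak g}.\tag{13}$$

The right side of (13) has at most a simple pole at $z=0$. Suppose that $B/\bar f$ had a pole of order $h\ge2$, with leading coefficient $B_h$. Then (5) would give $NB_h=hcB_h$. This is impossible, because $\mathfrak g_E$ has no $N$-stable line.

So $B/\bar f=mZ_1/z+{}$(regular terms) for some $Z_1\in\mathfrak g_E$. Taking residues in (13), we get
$$NZ_1-cZ_1=-(Xs)\phi_x+X\phi_y-sX\phi_x-s_\lambda(L_0\phi_y-sL_0\phi_x).$$
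Differentiating $N_0s=0$ in $\lambda$ gives $N_0s_\lambda=Xs+cs_\lambda$. Equation (3) gives $N\phi_x=L_0\phi_y-sL_0\phi_x$. Therefore $Z=Z_1+s_\lambda\phi_x$ satisfies (12).

**Step 3. A Lax-stable space of operators.**

Let $\mathcal A$ be the $E$-space of operators $Y'=a_1D_x+a_2D_y+a_3\partial_\lambda+Z'$ with $Z'\in\mathfrak g_E$. Commutation with $L$ and $M$ acts on $\mathcal A$ by
$$\begin{aligned}
L(a_1,a_2,a_3,Z')&=(L_0a_1+a_3,\ L_0a_2,\ L_0a_3,\ LZ'-a_1\phi_{xx}-a_2\phi_{xy}),\\
M(a_1,a_2,a_3,Z')&=(M_0a_1,\ M_0a_2+a_3,\ M_0a_3,\ MZ'-a_1\phi_{xy}-a_2\phi_{yy}).
\end{aligned}\tag{14}$$
These two actions commute. We put $N=M-sL$ on $\mathcal A$, so that (6) remains valid.

Define $Y$ by (10), with $Z$ from Step 2. We have $N_0s=0$, and hence $N_0c=c^2$ by (6). Together with (12), this gives $NY=cY$.

Let $\mathcal B$ be the largest $N$-stable subspace of $\mathcal A$ all of whose composition factors under $N$ are one-dimensional. Then $Y\in\mathcal B$. Also $\mathcal B\cap\mathfrak g_E=0$, because $\mathfrak g_E$ is $N$-irreducible and has dimension greater than one.

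The map $\mathcal B\to\mathcal A/\mathcal B$ induced by $L$ is $E$-linear. By (6) it intertwines $N+c$ with $N$, so its image again has one-dimensional composition factors. By maximality the image is zero. Thus $\mathcal B$ is Lax-stable.

**Step 4. We have $\mathcal B=EY$ and $m=1$.**

The space $\mathcal B$ projects isomorphically onto a subspace $\mathcal T\subset E^3$. On $E^3$ the operator $N$ acts by
$$(a_1,a_2,a_3)\mapsto(N_0a_1-sa_3,\ N_0a_2+a_3,\ N_0a_3).$$
Take the reduced echelon basis $(a_{i1},a_{i2},a_{i3})$ of $\mathcal T$. Its non-pivot entries satisfy an equation of the form (7) in which $\delta\mathsf A$ is bounded. By Lemma 2(a), all the $\delta a_{il}$ are bounded.

Lift this basis to elements $Y_i\in\mathcal B$, with $\mathfrak g$-components $Z^{(i)}$, and write $NY_i=\sum_jn_{ij}Y_j$. The $n_{ij}$ can be read off at the pivot entries, so the $\delta n_{ij}$ are bounded. With $\Delta_i=a_{i1}D_x+a_{i2}D_y$, the $\mathfrak g$-components satisfy
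$$NZ^{(i)}-\sum_jn_{ij}Z^{(j)}=\Delta_i\phi_y-s\Delta_i\phi_x .$$
Applying $\delta$ gives a system for the $\delta Z^{(i)}$ as in Lemma 2(b), with $e=1$ and leading symbols
$$(\eta_y-s\eta_x)(a_{i1}\eta_x+a_{i2}\eta_y)\cdot1 .$$
By that lemma and Step 1, every element of $\mathcal B$ satisfies $a_1+a_2\sigma\in z^mO$. For $Y$ this says that $z\in z^mO$, so $m=1$. In general it says that $a_1+a_2s=0$, so $\dim\mathcal T\le2$.

If $\dim\mathcal T=2$, then $(0,0,1)\in\mathcal T$. By (14), also $L(0,0,1)=(1,0,0)\in\mathcal T$, which contradicts $a_1+a_2s=0$. Hence $\mathcal B=EY$.

**Step 5. Conclusion.**

The commutator $[L,Y]$ is a multiple of $Y$, and by (14) it has no $D_y$ term. So $[L,Y]=0$, and then $NY=cY$ gives $[M,Y]=cY$.

Any Lax-stable line in $\mathcal A$ is $N$-stable and lies in $\mathcal B$. This proves uniqueness. In particular, $Y$ coincides with its Galois conjugates over $K(\lambda)$, so $s$ and $Z$ are defined over $K(\lambda)$.

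Another component of the same kind would give the same $Y$, hence the same $s$. The degree of $\mathcal C$ is read off from the parametrization $(1,s,\lambda,\lambda s)$. The multiplicity follows from Step 1 and $m=1$. ∎

### 6.3 Twistor foliations and examples

The operator $Y$ has a geometric meaning. Take an analytic solution of the reduction on which the denominators in (10) do not vanish identically, and let $Y_0$ be the vector field part of $Y$. The twistor coordinates are $\omega_1=x+\lambda u$, $\omega_2=y+\lambda v$ and $\lambda$.

By (11), the ratios of $Y_0\omega_1$, $Y_0\omega_2$ and $Y_0\lambda$ are annihilated by $L_0$ and $M_0$. They are therefore functions of $(\omega_1,\omega_2,\lambda)$. They are rational along an open set of lines, and so along all nearby lines in three independent directions.

A holomorphic function that is rational in each variable separately is rational (Hurwitz's theorem, [19, Ch. IX]). Hence **$Y_0$ defines an algebraic foliation of twistor space by curves**, and $Y$ lifts it to the Ward bundle, possibly with poles. The foliation may vary with the solution.

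For example, the YMHBE is the reduction $\phi_u=\phi_y$, with $s=\lambda$ and $Y=D_y-\lambda D_x+\phi_x$. Operators with $s=\lambda^d$ occur for every $d\ge1$. They are obtained by taking $x,u,y,v$ to be the times $t_0,t_1,t_d,t_{d+1}$ of the Bogomolny hierarchy [11].

Theorem 3 makes no assertion when the characteristic curve consists of lines. This happens for reductions by a null translation, which give the Myrzakulov I equation [7]. It also happens for $\phi=\phi(x,u)$, which solves (3) identically.

## 7. Conclusion

The dGMCE is one exact reduction of the YMHBE and SDYME. We have considered all of their reductions by algebraic differential constraints that keep the maximal dimension, and proved that every proper one has a reducible Lax pair. For $so(3)$, the (2+1)-dimensional reductions of the YMHBE are therefore the equation itself and systems of Atiyah-Ward or finite-gap type.

For the SDYME, a (2+1)-dimensional reduction with an irreducible Lax pair comes from a foliation of twistor space, unless its characteristic curve consists of lines. That case, and the reductions of dimension at most one, are not classified here.
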